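\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dsep}{\Delta_{\mathrm{sep}}}
\newcommand{\pmin}{\pi_{\min}^\star}
\newcommand{\smax}{s_{\max}}

\title{\bfseries Latent Recovery in Gaussian Hidden Markov Models:\\ A Short Proof by Approximate Intertwining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The latent states of a Gaussian hidden Markov model (HMM) are hard to recover when several emission centers are close together. Pham, Le, Rinaldo, and Ho quantified this difficulty through global inverse bounds with sharp separation exponents. We give a short, self-contained proof of their main theorem. Evaluating the Lagrange functions of the fitted centers at the true centers produces a signed kernel that nearly intertwines the two hidden chains. A telescoping sum then bounds the Wasserstein distance between the latent location distributions at any number of times, and every loss in the theorem is controlled by this distance. The argument is the same for all configurations of centers, and it needs no projection, smoothing, or reduction to a locally matched fit. It also shows that the sharp exponents hold with a constant proportional to the inverse of the smallest true initial probability. As by-products, we obtain the corresponding bounds under center matching and under over-specification.
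\end{abstract}

\section{Introduction}
A fitted hidden Markov model (HMM) is usually read through its states and transitions, whereas estimation theory most directly controls its observation density. Inverse inequalities connect the two. For Gaussian emissions with known covariance, \citet{pham2026} established inequalities of the form
\begin{equation}\label{eq:problem}
\mathcal D(\theta,\theta^\star)\le C\,\Dsep^{-\alpha}\,h(p_{\theta,T},p_{\theta^\star,T}),
\end{equation}
where $\mathcal D$ is a latent loss, $\Dsep$ is the separation of the true centers, and $h$ is the Hellinger distance. Their main result, Theorem~3.1 of that paper, covers every fitted model with the correct number of states. If $\smax$ is the size of the largest cluster of true centers, it gives $\alpha=2\smax-2$ for location losses and $\alpha=2\smax-1$ for state-sequence probabilities, however many times are selected. Our purpose is to give a simpler proof of this theorem.

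\subsection{Latent Recovery in Hidden Markov Models}
\paragraph{Recovery with nearby emissions.}
\citet{abraham2023} determined how separation affects estimation in two-state multinomial HMMs. For Gaussian HMMs with any number of states, the only earlier proof of~\eqref{eq:problem} with sharp exponents that we know of is that of \citet{pham2026}. It has two stages. The first bounds the one-time Wasserstein distance using an inverse heat operator, a separating projection, confluent interpolation, mollification, and a count of the fitted centers near each cluster (their Lemmas~A.3, C.3, C.4, D.4, and~D.5). The second deduces that the centers are matched when the density error is small, and then applies a separate local theorem. That theorem rests on three families of selector polynomials and a Markov path comparison (their Lemmas~C.7--C.9, D.6, and~D.7). Both stages treat clustered and general configurations separately. We keep two ideas from this proof: products of center distances measure the conditioning, and two-time information suffices for Markov chains.

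\paragraph{Comparison of Markov chains.}
Exact intertwining by a stochastic kernel is a classical way to relate two Markov processes \citep{rogers1981}. Our kernel is signed and intertwines only approximately. We sum the errors by replacing one coordinate at a time, following \citet{lindeberg1922}. A similar accumulation of operator errors appears in the spectral analysis of HMMs by \citet{hsu2012}.

\subsection{Connections to Finite-Mixture Theory and Super-Resolution}
\paragraph{Wasserstein recovery.}
\citet{wu2020} used polynomial interpolation to pass from moments to Wasserstein distance. \citet{nguyen2026} developed this approach for multivariate mixtures with explicit dependence on separation and minimum weight. Related inverse bounds have since been obtained for sparse mixtures \citep{pham2026b} and admixtures \citep{nguyenho2026}.

\paragraph{Near-colliding point sources.}
The exponents $2\smax-2$ and $2\smax-1$ also govern one-dimensional super-resolution \citep{batenkov2021}. In that setting, \citet{liu2022} isolate a source with a product of Fourier factors that vanishes at the other true and fitted sources. Our test functions are multivariate versions of these products, and Proposition~\ref{prop:spread} is close in spirit to the Vandermonde lower bounds of \citet{liu2021}. Two further devices have precedents in other fields. \citet{lev2016} build non-positive transport plans from Lagrange functions, and \citet[Appendix~A]{lacoin2015} compare products of distances by repeatedly removing closest pairs.

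\subsection{Our Contributions}
\begin{enumerate}
\item \textbf{A short proof of the global inverse bounds.} We derive the whole theorem from a transport inequality that is symmetric in the two models (Proposition~\ref{prop:transport}) and a lower bound on the spread of the fitted centers (Proposition~\ref{prop:spread}). The only external result used is Kantorovich--Rubinstein duality.
\item \textbf{Explicit dependence on the model.} The proof gives the sharp exponents together with the factor $1/\pmin$, and its constants are polynomial in the number of selected times.
\item \textbf{The companion theorems.} The bounds under center matching become a corollary. The same test functions also prove the over-specified bounds. Neither extension is needed for the main theorem.
\end{enumerate}
We do not revisit the sharpness examples or the likelihood analysis of \citet{pham2026}.

\paragraph{Paper Organization.}
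Section~\ref{sec:prelim} fixes the model and the losses. Sections~\ref{sec:exact} and~\ref{sec:over} state the results under exact specification and over-specification, and Section~\ref{sec:conclusion} concludes. The complete proof of the main theorem consists of Appendix~\ref{app:tools} and Appendices~\ref{app:transport}--\ref{app:main}.

\section{Notation and Preliminaries}\label{sec:prelim}
We work in the setting of \citet{pham2026}. As there, the known emission covariance is normalized to the identity, and all distances refer to the normalized coordinates.

\subsection{Gaussian Hidden Markov Models}
\paragraph{Model parameters.}
Fix $k\ge K\ge2$, $T\ge2$, and $R\ge1$. A parameter $\theta=(\pi,A,\mu_1,\ldots,\mu_k)\in\Theta_k(R)$ consists of a probability vector, a stochastic matrix, and $k$ points of the closed ball $B_d(0,R)\subset\mathbb R^d$. Probabilities may vanish and centers may coincide. The hidden chain $(Z_t)$ has initial law $\pi$, transition matrix $A$, and marginals $q_t=\pi A^{t-1}$. We write $Y_t=\mu_{Z_t}$ for the latent location. The observation $X_{1:T}$ is $Y_{1:T}$ plus an independent standard Gaussian vector, and its density is $p_{\theta,T}$.

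The true parameter $\theta^\star=(\pi^\star,A^\star,a_1,\ldots,a_K)\in\Theta_K(R)$ has distinct centers and $\pmin:=\min_j\pi_j^\star>0$. Expectations under the two models are $\E_\theta$ and $\E_\star$. Under the latter, $Y_t=a_{Z_t}$.

\paragraph{Observation-density error.}
Put
\[
\tau:=\int|p_{\theta,T}-p_{\theta^\star,T}|,
\qquad
h^2:=\frac12\int\bigl(\sqrt{p_{\theta,T}}-\sqrt{p_{\theta^\star,T}}\bigr)^2 .
\]
The Cauchy--Schwarz inequality gives $\tau\le2\sqrt2\,h$.

\subsection{Latent Recovery Loss}
Let $c(x)$ be the index of the true center nearest to $x$, with ties going to the smallest index. Throughout, $I=\{t_1<\cdots<t_r\}$ is a nonempty subset of $[T]=\{1,\ldots,T\}$.

\paragraph{State-sequence probability errors.}
The loss $D_I$ is the $\ell_1$ distance between the laws of $(c(Y_{t_1}),\ldots,c(Y_{t_r}))$ under $\theta$ and under $\theta^\star$. Its special cases are $D_\pi:=D_{\{1\}}$ and $D_A:=\max_{t<T}D_{\{t,t+1\}}$.

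\paragraph{Emission-center displacement.}
We set $D_\mu:=\max_t\E_\theta\|Y_t-a_{c(Y_t)}\|$. Section~\ref{sec:over} also uses
\[
V:=\max_t\E_\theta\|Y_t-a_{c(Y_t)}\|^2,
\qquad
B:=\max_t\sum_{j=1}^K\bigl\|\E_\theta[\one\{c(Y_t)=j\}(Y_t-a_j)]\bigr\|.
\]

\paragraph{Wasserstein error.}
For $p\in\{1,2\}$, let $W_{p,I}$ be the $p$-Wasserstein distance between the laws $G_\theta^I$ and $G_\star^I$ of $(Y_{t_1},\ldots,Y_{t_r})$, for the metric $d_{p,r}(x,x')=(r^{-1}\sum_m\|x_m-x_m'\|^p)^{1/p}$. Kantorovich--Rubinstein duality \citep[Theorem~1.14]{villani2003} states that $W_{1,I}$ is the supremum of $\int f\,d(G_\theta^I-G_\star^I)$ over all $f$ that are $1$-Lipschitz for $d_{1,r}$.

\subsection{Emission Separation and Clustering}
Let $\Dsep:=1\wedge\min_{j\ne\ell}\|a_j-a_\ell\|$. In the \emph{structured regimes}, the true centers are divided into clusters of diameter at most $C_0\Dsep$, at mutual distance at least $D_0$, and $\smax$ is the largest cluster size. In the \emph{unstructured regime}, nothing further is assumed and $\smax:=K$.

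Our proof depends on this geometry through the distance products
\[
\Lambda_\star:=\min_j\prod_{\ell\ne j}\|a_j-a_\ell\|,
\qquad
\Lambda_\theta:=\min_i\prod_{\ell\ne i}\|\mu_i-\mu_\ell\| .
\]
Each factor in $\Lambda_\star$ is at least $\Dsep$. In the structured regimes, at most $\smax-1$ of them are smaller than $D_0$. Hence
\begin{equation}\label{eq:geometry}
\Lambda_\star\ge(1\wedge D_0)^K\,\Dsep^{\smax-1},
\end{equation}
where we take $D_0=1$ in the unstructured regime.

Constants $C,c_0>0$ depend only on $K,k,R$, and also on $C_0,D_0$ in bounds that refer to the clusters. Constants $C_r$ may additionally depend on $r$. None depends on $d$, $T$, $\Dsep$, $\pmin$, or $\theta$.

\section{Exact Specification}\label{sec:exact}
In this section $k=K$. We first state the global bounds and then their consequences for matched centers.

\subsection{Separation-Dependent Bounds}
\begin{theorem}[Global inverse bounds under exact specification]\label{thm:main}
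For every $\theta\in\Theta_K(R)$ and every $I$ with $|I|=r$,
\begin{equation}\label{eq:master}
W_{1,I}\le\frac{Cr}{\pmin\,\Lambda_\star^2}\,\tau .
\end{equation}
Consequently, in both the structured and the unstructured regimes,
\begin{equation}\label{eq:losses}
\begin{aligned}
D_\mu\vee\max_{t\le T}W_{1,\{t\}}\vee\frac{W_{1,I}}{r}
&\le\frac{C}{\pmin}\,\Dsep^{-(2\smax-2)}\,h,\\
D_\pi\vee\max_{t\le T}D_{\{t\}}\vee D_A\vee\frac{D_I}{r^2}
&\le\frac{C}{\pmin}\,\Dsep^{-(2\smax-1)}\,h .
\end{aligned}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The bounds~\eqref{eq:losses} contain every assertion of Theorem~3.1 and Corollary~3.3 of \citet{pham2026}. Those results leave the dependence on $\pmin$ unspecified, and the explicit variant in their equation~(3.8) costs an extra power of $\Dsep^{-1}$. Inequality~\eqref{eq:master} also adapts to intermediate scales. For the three centers $0,\Dsep,\sqrt{\Dsep}$ on a line, it gives the factor $\Dsep^{-3}$ as $\Dsep\to0$, in place of the unstructured factor $\Dsep^{-4}$.

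The theorem combines the following two inequalities, proved in Appendices~\ref{app:transport} and~\ref{app:spread}.

\begin{proposition}[Symmetric transport bound]\label{prop:transport}
For every $\theta\in\Theta_K(R)$ and $|I|=r$,
\[
\Lambda_\theta\Lambda_\star\,W_{1,I}\le Cr\,\tau .
\]
\end{proposition}

\begin{proposition}[Spread of the fitted centers]\label{prop:spread}
For every $\theta\in\Theta_K(R)$,
\[
\pmin\,\Lambda_\star^2\le C(\Lambda_\theta^2+\tau).
\]
\end{proposition}

\paragraph{Why the exponents do not grow with the number of times.}
Let $M_i$ be a Lagrange function of the fitted centers, so that $M_i(Y_t)=\one\{Z_t=i\}$ under $\theta$. The fitted dynamics can then be written as conditional identities for the variables $M_i(Y_t)$. We show that these identities remain nearly true under $\theta^\star$. Stating an identity costs a factor $1/\Lambda_\theta$, and conditioning on the true state costs a factor $1/\Lambda_\star$. Each selected time therefore adds an error of order $\tau/(\Lambda_\theta\Lambda_\star)$, and these errors are summed rather than multiplied.

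\subsection{Inverse Bounds under Emission-Center Matching}
The initial probabilities enter only through Proposition~\ref{prop:spread}. For matched centers that proposition is unnecessary, which gives Theorem~3.6 of \citet{pham2026}.

\begin{corollary}[Paired-center inverse bounds]\label{cor:paired}
If $\|\mu_j-a_j\|\le\Dsep/4$ for all $j$, then~\eqref{eq:master} and~\eqref{eq:losses} hold without the factor $1/\pmin$.
\end{corollary}

The next statement contains their Corollaries~3.5 and~3.8. Its first assertion needs no smallness condition.

\begin{corollary}[Emission centers and transition rows]\label{cor:rows}
The states of any $\theta\in\Theta_K(R)$ can be relabeled so that
\[
\max_j\|\mu_j-a_j\|\le\frac{C\tau}{\pmin\Lambda_\star^2},
\qquad
\max_j\|A_{j\cdot}-A^\star_{j\cdot}\|_1\le\frac{C\tau}{\pmin\Lambda_\star^2\Dsep}.
\]
If $\tau\le c_0\pmin\Lambda_\star^2\Dsep$, this is the unique labeling with $\max_j\|\mu_j-a_j\|\le\Dsep/4$, and $\pi_j\ge\pi_j^\star/2$ for all $j$.
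\end{corollary}

Both corollaries are proved in Appendix~\ref{app:corollaries}.

\section{Over-Specification}\label{sec:over}
When $k>K$, fitted centers can coincide even at $\tau=0$, so Proposition~\ref{prop:spread} has no analogue. Our test functions still give Theorems~4.2 and~4.4 of \citet{pham2026}.

\begin{theorem}[Inverse bounds under over-specification]\label{thm:over}
For every $k\ge K$, $\theta\in\Theta_k(R)$, and $|I|=r$,
\begin{equation}\label{eq:over}
V\le\frac{C\tau}{\Lambda_\star^2},\qquad
B\le\frac{C\tau}{\Lambda_\star^2\Dsep},\qquad
D_I\le\frac{C_r\tau}{\Lambda_\star^2}\Bigl(\frac1{\Dsep^2}+\frac1{\Dsep\Lambda_\star^{r-1}}\Bigr).
\end{equation}
By~\eqref{eq:geometry}, the separation exponents of these three losses are $2\smax-2$, $2\smax-1$, and $\beta_r:=\max\{2\smax,\,r(\smax-1)+\smax\}$. Moreover, $W_{2,I}^2\le C_r\Dsep^{-(\beta_r-2)}h$ in both the structured and the unstructured regimes.
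\end{theorem}

The proof is in Appendix~\ref{app:over}. Here we follow the plan of the original argument, including its positive witness, its joint selector, and its coupling. The simplification is that one pointwise estimate, valid for every configuration, yields all of~\eqref{eq:over}.

\section{Conclusion}\label{sec:conclusion}
The global inverse bounds under exact specification follow from a single Wasserstein inequality with conditioning factor $\Lambda_\star^{-2}$. The cluster assumptions serve only to count the small factors in $\Lambda_\star$. Gaussianity is used only in Lemma~\ref{lem:fourier}, to bound the characteristic function of the noise from below on a fixed ball.

\appendix
\section{Gaussian moment extraction and elementary transport}\label{app:tools}

\subsection{Trigonometric test functions}
For $a,b\in\mathbb R^d$, choose a unit vector $v$ with $a-b=\|a-b\|v$, and set
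\[
\psi_{b,a}(x):=2R\sin\frac{\langle v,x-b\rangle}{2R}.
\]
This function is $1$-Lipschitz. Since $\sin z\ge z/2$ on $[0,1]$,
\begin{equation}\label{eq:psi}
|\psi_{b,a}(x)|\le\|x-b\|,
\qquad
\psi_{b,a}(a)\ge\tfrac12\|a-b\|\quad\text{if }a,b\in B_d(0,R).
\end{equation}
A \emph{test function of degree $n$ and size $N$} is a linear combination of products of at most $n$ factors $\psi_{b,a}(Y_t)$, whose coefficients have absolute sum at most $N$. The parameters $a,b,t$ may vary between factors. When test functions are multiplied, degrees add and sizes multiply.

\begin{lemma}[Moment extraction]\label{lem:fourier}
If $U$ is a test function of degree $n$ and size $N$, then
\[
|\E_\theta U-\E_\star U|\le(2R)^ne^{n^2/(8R^2)}N\tau .
\]
\end{lemma}

\begin{proof}
Expanding the sines writes $U$ as a combination of exponentials $e^{\mathrm i\langle\xi,Y_{1:T}\rangle}$ with $\|\xi\|\le n/(2R)$, whose coefficients have absolute sum at most $(2R)^nN$. In either model, $\E e^{\mathrm i\langle\xi,Y_{1:T}\rangle}=e^{\|\xi\|^2/2}\,\E e^{\mathrm i\langle\xi,X_{1:T}\rangle}$. The last expectation differs between the models by at most $\tau$.
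\end{proof}

We define Lagrange functions for the true centers and, when $k=K$ and $\Lambda_\theta>0$, for the fitted centers:
\begin{equation}\label{eq:lagrange}
L_j(x):=\prod_{\ell\ne j}\frac{\psi_{a_\ell,a_j}(x)}{\psi_{a_\ell,a_j}(a_j)},
\qquad
M_i(x):=\prod_{\ell\ne i}\frac{\psi_{\mu_\ell,\mu_i}(x)}{\psi_{\mu_\ell,\mu_i}(\mu_i)}.
\end{equation}
Then $L_j(Y_t)=\one\{Z_t=j\}$ under $\theta^\star$, and $M_i(Y_t)=\one\{Z_t=i\}$ under $\theta$. By~\eqref{eq:psi}, their sizes are $2^{K-1}/\Lambda_\star$ and $2^{K-1}/\Lambda_\theta$.

\subsection{From transport to the other losses}
The following comparison is part of Lemma~A.5 of \citet{pham2026}. We include its proof.

\begin{lemma}[Loss comparison]\label{lem:losses}
We have $D_\mu\le\max_tW_{1,\{t\}}$ and $D_I\le4r\,W_{1,I}/\Dsep$.
\end{lemma}

\begin{proof}
Moving $x$ to any true center costs at least $\|x-a_{c(x)}\|$, which gives the first bound. If $c(x)\ne j$, then $\Dsep\le\|a_{c(x)}-a_j\|\le2\|x-a_j\|$. In any coupling of $G_\theta^I$ and $G_\star^I$, the two label sequences differ with probability at least $D_I/2$, and on that event the cost is at least $\Dsep/(2r)$.
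\end{proof}

\section{Proofs under exact specification}
Every test function in this appendix has degree at most $2K-1$, so the bound in Lemma~\ref{lem:fourier} is $CN\tau$.

\subsection{Proof of Proposition~\ref{prop:transport}}\label{app:transport}
\begin{proof}
We may assume $\Lambda_\theta>0$. Put $\eta:=\tau/(\Lambda_\theta\Lambda_\star)$, and note that $\Lambda_\theta,\Lambda_\star\le(2R)^{K-1}$.

\medskip\noindent\textit{Step 1:} We show that, for all $i\in[K]$ and $t\in[T]$, and all $u\in[T]$ with $u>t$,
\begin{align}
\bigl|\E_\star M_i(Y_t)-q_t(i)\bigr|&\le C\eta,\label{eq:start}\\
\E_\star\bigl[\,|M_i(Y_t)|\,\|Y_t-\mu_i\|\,\bigr]&\le C\eta,\label{eq:move}\\
\E_\star\Bigl|\E_\star[M_i(Y_u)\mid Z_t]-\sum_\ell M_\ell(Y_t)(A^{u-t})_{\ell i}\Bigr|&\le C\eta,\label{eq:step}\\
\E_\star\Bigl|1-\sum_\ell M_\ell(Y_t)\Bigr|&\le C\eta.\label{eq:end}
\end{align}
Inequality~\eqref{eq:step} is the approximate intertwining: the matrix $M=(M_i(a_j))_{j,i}$ nearly satisfies $(A^\star)^{u-t}M=MA^{u-t}$.

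Lemma~\ref{lem:fourier} applied to $M_i(Y_t)$ gives~\eqref{eq:start}. For the others, fix $j\in[K]$ and let $U$ be one of
\[
M_i(Y_t)\,\psi_{\mu_i,a_j}(Y_t),\qquad
M_i(Y_u)-\sum_\ell M_\ell(Y_t)(A^{u-t})_{\ell i},\qquad
1-\sum_\ell M_\ell(Y_t).
\]
Each has size $C/\Lambda_\theta$. Under $\theta$, the first and third vanish, and the second has conditional mean zero given $Z_t$. Thus $\E_\theta[L_j(Y_t)U]=0$, and Lemma~\ref{lem:fourier} yields
\[
\bigl|\E_\star[\one\{Z_t=j\}\,U]\bigr|=\bigl|\E_\star[L_j(Y_t)U]\bigr|\le C\eta .
\]
Summing over $j$ proves \eqref{eq:move}--\eqref{eq:end}. For~\eqref{eq:move} we also use $\psi_{\mu_i,a_j}(a_j)\ge\|a_j-\mu_i\|/2$.

\medskip\noindent\textit{Step 2:} We replace the fitted chain by the true chain, one selected time after another. Let $f$ be $1$-Lipschitz for $d_{1,r}$, normalized by $f(0)=0$. With $P_m:=A^{t_{m+1}-t_m}$, average $f$ over the future of the fitted chain by setting
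\[
f_r(x_{1:r};\ell):=f(x_{1:r}),
\qquad
f_m(x_{1:m};\ell):=\sum_iP_m(\ell,i)\,f_{m+1}(x_{1:m},\mu_i;i)\quad(m<r).
\]
On $B_d(0,R)^m$, each $f_m(\cdot\,;\ell)$ is bounded by $R$ and is $1$-Lipschitz in $x_m$. Write $y_m:=Y_{t_m}$ and
\[
S_m:=\E_\star\sum_iM_i(y_m)\,f_m(y_{1:m-1},\mu_i;i),
\qquad
S_m':=\E_\star\sum_iM_i(y_m)\,f_m(y_{1:m};i).
\]
We claim that neighboring terms of the list
\[
\int f\,dG_\theta^I,\quad S_1,\quad S_1',\quad S_2,\quad\ldots,\quad S_r,\quad S_r',\quad\int f\,dG_\star^I
\]
differ by at most $C\eta$.
\begin{enumerate}
\item[(i)] Since $\int f\,dG_\theta^I=\sum_iq_{t_1}(i)f_1(\mu_i;i)$, its difference from $S_1$ is controlled by~\eqref{eq:start}.
\item[(ii)] The Lipschitz property and~\eqref{eq:move} control $S_m'-S_m$.
\item[(iii)] For $m<r$, the recursion for $f_m$ gives
\[
S_{m+1}-S_m'=\sum_i\E_\star\Bigl[\Bigl(M_i(y_{m+1})-\sum_\ell M_\ell(y_m)P_m(\ell,i)\Bigr)f_{m+1}(y_{1:m},\mu_i;i)\Bigr].
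\]
The last factor is bounded by $R$ and is determined by $Z_{1:t_m}$. By the Markov property of the true chain, we may replace $M_i(y_{m+1})$ by $\E_\star[M_i(y_{m+1})\mid Z_{t_m}]$, and then~\eqref{eq:step} applies.
\item[(iv)] Since $S_r'=\E_\star[f(y_{1:r})\sum_iM_i(y_r)]$, its difference from $\int f\,dG_\star^I$ is controlled by~\eqref{eq:end}.
\end{enumerate}
Adding the $2r+1$ differences and taking the supremum over $f$ gives $W_{1,I}\le Cr\eta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spread}}\label{app:spread}
\begin{proof}
Let $i$ attain the minimum in $\Lambda_\theta$.

\medskip\noindent\textit{Step 1:} We find a true center that is far from the fitted centers other than $\mu_i$. Start with the $K$ true centers and the $K-1$ fitted centers $\mu_\ell$, $\ell\ne i$, listed with multiplicity. Remove a closest pair consisting of one true and one fitted center, and repeat until a single true center $a_j$ remains. Each removed pair $(a,\mu)$ satisfies $\|a-\mu\|\le\|a_j-\mu\|$, because $a_j$ was available when that pair was chosen. Hence $\|a_j-a\|\le2\|a_j-\mu\|$. Multiplying over the removed pairs gives
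\begin{equation}\label{eq:greedy}
\prod_{\ell\ne i}\|a_j-\mu_\ell\|\ge2^{1-K}\Lambda_\star .
\end{equation}

\medskip\noindent\textit{Step 2:} We test with $U:=\prod_{\ell\ne i}\psi_{\mu_\ell,a_j}(Y_1)^2$, which is nonnegative and has size one. Under $\theta$ it vanishes unless $Z_1=i$, so~\eqref{eq:psi} gives $\E_\theta U\le\Lambda_\theta^2$. Under $\theta^\star$, we keep only the event $Z_1=j$ and obtain $\E_\star U\ge16^{1-K}\pmin\Lambda_\star^2$ from~\eqref{eq:psi} and~\eqref{eq:greedy}. By Lemma~\ref{lem:fourier}, $\E_\star U\le\E_\theta U+C\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{proof}
If $\Lambda_\theta\ge\Lambda_\star$, Proposition~\ref{prop:transport} gives~\eqref{eq:master} directly. Otherwise $\Lambda_\theta^2\le\Lambda_\theta\Lambda_\star$. The two propositions and the trivial bound $W_{1,I}\le2R$ then give
\[
\pmin\Lambda_\star^2\,W_{1,I}\le C\bigl(\Lambda_\theta\Lambda_\star W_{1,I}+\tau W_{1,I}\bigr)\le Cr\tau .
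\]
This proves~\eqref{eq:master}. The bounds~\eqref{eq:losses} follow from~\eqref{eq:geometry}, Lemma~\ref{lem:losses}, and $\tau\le2\sqrt2\,h$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:paired} and~\ref{cor:rows}}\label{app:corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:paired}]
The hypothesis gives $\|\mu_j-\mu_\ell\|\ge\|a_j-a_\ell\|/2$, so $\Lambda_\theta\ge2^{1-K}\Lambda_\star$. Proposition~\ref{prop:transport} yields $W_{1,I}\le Cr\tau/\Lambda_\star^2$, and the other bounds follow as above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rows}]
Remove $K-1$ closest pairs as in Appendix~\ref{app:spread}, now starting with all $K$ fitted centers. Give each removed fitted center the label of its partner, and call the leftover pair $(a_j,\mu_j)$. This pair was always available, so $\|\mu_j-a_j\|=\max_\ell\|\mu_\ell-a_\ell\|$. Also,~\eqref{eq:greedy} holds with $i=j$. The test function $U:=L_j(Y_1)\prod_{\ell=1}^K\psi_{\mu_\ell,a_j}(Y_1)$ vanishes under $\theta$, and therefore
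\[
2^{1-2K}\pmin\Lambda_\star\|\mu_j-a_j\|\le\E_\star U\le C\tau/\Lambda_\star .
\]
This is the center bound.

Suppose $\tau\le c_0\pmin\Lambda_\star^2\Dsep$ with $c_0$ small enough. Then each $\mu_\ell$ lies in $B_d(a_\ell,\Dsep/4)$, and the labeling is unique because these balls are disjoint. Corollary~\ref{cor:paired} gives
\[
D_\pi+D_{\{1,2\}}\le\frac{C\tau}{\Lambda_\star^2\Dsep}\le\frac{\pmin}2 .
\]
The remaining claims follow from $|\pi_\ell-\pi_\ell^\star|\le D_\pi$ and $\pi_\ell^\star\|A_{\ell\cdot}-A_{\ell\cdot}^\star\|_1\le D_\pi+D_{\{1,2\}}$. For larger $\tau$, the row bound holds because its left side is at most $2$.
\end{proof}

\section{Proofs under over-specification}\label{app:over}
\begin{proof}[Proof of Theorem~\ref{thm:over}]
Write $\Lambda=\Lambda_\star$ and $\Delta=\Dsep$, and note that $\Lambda\le(2R)^{K-1}\Delta$. All points $x$ lie in $B_d(0,R)$, and all test functions have degree bounded in terms of $K$ and $r$.

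\medskip\noindent\textit{Step 1:} We bound $V$. Let $g(x):=\prod_j\|x-a_j\|$. For each $i\in[k]$, the function $\prod_j\psi_{a_j,\mu_i}^2$ is nonnegative, vanishes at the true centers, and is at least $4^{-K}g(\mu_i)^2$ at $\mu_i$. Lemma~\ref{lem:fourier} thus gives $q_t(i)g(\mu_i)^2\le C\tau$. Moreover, $\|x-a_\ell\|\ge\|a_{c(x)}-a_\ell\|/2$ for every $\ell$. Hence
\begin{equation}\label{eq:witness}
\E_\theta\,g(Y_t)^2\le C\tau,
\qquad
\|x-a_{c(x)}\|\le Cg(x)/\Lambda,
\end{equation}
and $V\le C\tau/\Lambda^2$.

\medskip\noindent\textit{Step 2:} We approximate $\chi(x):=\one\{c(x)=j\}$ for a fixed $j$. Write the factors of $L:=L_j$ in~\eqref{eq:lagrange} as $1+\epsilon_\ell(x)$, and put
\[
E:=L^2\Bigl(1-2\sum_{\ell\ne j}\epsilon_\ell\Bigr),\quad
\delta:=\min_{\ell\ne j}\|a_j-a_\ell\|,\quad
z:=\|x-a_j\|,\quad
\rho:=\delta+z,\quad
\sigma:=\frac{g}{\Lambda\rho}.
\]
By~\eqref{eq:psi} and the Lipschitz property, $|\epsilon_\ell|\le2z/\delta$, and $E$ has size $C/(\Lambda^2\Delta)$. We claim that
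\begin{equation}\label{eq:pointwise}
|\chi-L|\le C\sigma,
\qquad
\delta\,|\chi-E|+z\,|\chi-L^2|\le C\sigma^2\rho=\frac{Cg^2}{\Lambda^2\rho}.
\end{equation}
If $z<\delta/2$, then $\chi=1$, $|\epsilon_\ell|\le1$, and $z/\delta\le C\sigma$ by~\eqref{eq:witness}. As polynomials in the $\epsilon_\ell$, both $L-1$ and $L^2-1$ have no constant term, and $E-1$ has no constant or linear term. This gives the claim. If $z\ge\delta/2$, then $\rho\le3z$, so~\eqref{eq:witness} and~\eqref{eq:psi} bound $\chi$ and $|L|$ by $Cg/(\Lambda z)\le C\sigma$. The claim then follows from $\chi=\chi^2$ and $|E|\le CL^2\rho/\delta$.

\medskip\noindent\textit{Step 3:} We bound $B$. For a unit vector $v$, let $\psi:=\psi_{a_j,a_j+v}$, so that $|\psi|\le z$ and $|\psi(x)-\langle v,x-a_j\rangle|\le z^2$. By~\eqref{eq:witness} and~\eqref{eq:pointwise},
\[
|\chi\,\langle v,x-a_j\rangle-L^2\psi|\le\chi z^2+z|\chi-L^2|\le Cg^2/(\Lambda^2\Delta).
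\]
The function $L^2\psi$ vanishes at all true centers and has size $C/\Lambda^2$. Lemma~\ref{lem:fourier} and~\eqref{eq:witness} therefore give $\E_\theta[\chi(Y_t)\langle v,Y_t-a_j\rangle]\le C\tau/(\Lambda^2\Delta)$. Maximize over $v$ and sum over $j$.

\medskip\noindent\textit{Step 4:} We bound $D_I$. Fix $(j_1,\ldots,j_r)\in[K]^r$. In this step, a subscript $m$ denotes a function above, formed for $j=j_m$ and evaluated at $Y_{t_m}$. Following Lemma~C.6 of \citet{pham2026}, set
\[
U:=\prod_mL_m+\sum_m(E_m-L_m)\prod_{m'\ne m}L_{m'} .
\]
This test function has size $C_r/(\Lambda^{r+1}\Delta)$ and equals $\prod_m\chi_m$ under $\theta^\star$. Expand $\prod_m\chi_m=\prod_m\{L_m+(\chi_m-L_m)\}$. After subtracting $U$, we are left with $\sum_m(\chi_m-E_m)\prod_{m'\ne m}L_{m'}$ and with terms containing at least two factors $\chi-L$. We have $|L|\le1+C\sigma$, and each of $1$, $|L|$, $\sigma$ is at most $C/\Lambda$. Therefore
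\[
\Bigl|\prod_m\chi_m-U\Bigr|
\le\sum_m|\chi_m-E_m|+\frac{C_r}{\Lambda^{r-2}}\sum_{m\ne m'}\bigl(\sigma_m+|\chi_m-E_m|\bigr)\sigma_{m'} .
\]
Let $\Gamma:=\sum_mg_m^2$. Both $a_j$ and its nearest neighbor lie within $\rho$ of $x$, so $g\le C\rho^2$. Together with~\eqref{eq:pointwise} and $\rho\ge\delta\ge\Delta$, this gives
\begin{gather*}
|\chi_m-E_m|\le\frac{C\Gamma}{\Lambda^2\Delta^2},
\qquad
\sigma_m\sigma_{m'}\le\frac{\Gamma}{\Lambda^2\Delta^2}\le\frac{C\Gamma}{\Lambda^3\Delta},\\
|\chi_m-E_m|\,\sigma_{m'}\le\frac{Cg_m^2g_{m'}}{\Lambda^3\Delta\,\rho_m\rho_{m'}}
\le\frac{Cg_m^{3/2}g_{m'}^{1/2}}{\Lambda^3\Delta}\le\frac{C\Gamma}{\Lambda^3\Delta}.
\end{gather*}
Now use $\E_\theta\Gamma\le Cr\tau$, apply Lemma~\ref{lem:fourier} to $U$, and sum over the $K^r$ label sequences. This completes the proof of~\eqref{eq:over}.

\medskip\noindent\textit{Step 5:} We bound $W_{2,I}$. Move each fitted center to its nearest true center, and then leave in place the mass common to the two laws. The mass that still has to move is $D_I/2$.

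In the unstructured regime, this gives $W_{2,I}^2\le2V+D_\star^2D_I$, where $D_\star$ is the diameter of the true support. Every true center has another at distance at least $D_\star/2$, so $D_\star/\Lambda\le2\Delta^{2-K}$. The claim follows from~\eqref{eq:over} and~\eqref{eq:geometry}.

In the structured regimes, move as much as possible of the remaining mass without changing its sequence of clusters. What is left has mass $J_I/2$, where $J_I$ is the $\ell_1$ distance between the two laws of the cluster sequence. Hence $W_{2,I}^2\le2V+C_0^2\Delta^2D_I+4R^2J_I$. For a cluster with index set $\mathcal C$, the function
\[
F:=1-\prod_{j\in\mathcal C}\Bigl(1-\prod_{\ell\notin\mathcal C}\frac{\psi_{a_\ell,a_j}}{\psi_{a_\ell,a_j}(a_j)}\Bigr)
\]
has size $C$, is bounded and $C$-Lipschitz, and equals $\one\{j\in\mathcal C\}$ at $a_j$. Thus $H:=3F^2-2F^3$ satisfies $|H(x)-\one\{c(x)\in\mathcal C\}|\le C\|x-a_{c(x)}\|^2$. Applying Lemma~\ref{lem:fourier} to products of $r$ such functions gives $J_I\le C_r(\tau+V)$. The claim again follows from~\eqref{eq:over} and~\eqref{eq:geometry}, since $\beta_r\ge2\smax$.
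\end{proof}

\begin{thebibliography}{99}

\bibitem[Abraham et~al.(2023)]{abraham2023}
K.~Abraham, E.~Gassiat, and Z.~Naulet.
Fundamental limits for learning hidden Markov model parameters.
\emph{IEEE Transactions on Information Theory}, 69, 2023. arXiv:2106.12936.

\bibitem[Batenkov et~al.(2021)]{batenkov2021}
D.~Batenkov, G.~Goldman, and Y.~Yomdin.
Super-resolution of near-colliding point sources.
\emph{Information and Inference}, 10, 2021.

\bibitem[Hsu et~al.(2012)]{hsu2012}
D.~Hsu, S.~M. Kakade, and T.~Zhang.
A spectral algorithm for learning hidden Markov models.
\emph{Journal of Computer and System Sciences}, 78, 2012.

\bibitem[Lacoin et~al.(2015)]{lacoin2015}
H.~Lacoin, R.~Rhodes, and V.~Vargas.
Complex Gaussian multiplicative chaos.
\emph{Communications in Mathematical Physics}, 337, 2015. arXiv:1307.6117.

\bibitem[Lev and Ortega-Cerd\`a(2016)]{lev2016}
N.~Lev and J.~Ortega-Cerd\`a.
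Equidistribution estimates for Fekete points on complex manifolds.
\emph{Journal of the European Mathematical Society}, 18, 2016.

\bibitem[Lindeberg(1922)]{lindeberg1922}
J.~W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\emph{Mathematische Zeitschrift}, 15, 1922.

\bibitem[Liu and Ammari(2022)]{liu2022}
P.~Liu and H.~Ammari.
A mathematical theory of super-resolution and two-point resolution.
arXiv:2211.15208, 2022.

\bibitem[Liu and Zhang(2021)]{liu2021}
P.~Liu and H.~Zhang.
A theory of computational resolution limit for line spectral estimation.
\emph{IEEE Transactions on Information Theory}, 67, 2021. arXiv:2003.02917.

\bibitem[Nguyen et~al.(2026)]{nguyen2026}
H.~Nguyen, D.~Le, A.~Rinaldo, and N.~Ho.
On the geometry of separation in finite Gaussian mixtures.
arXiv:2606.16179, 2026.

\bibitem[Nguyen and Ho(2026)]{nguyenho2026}
V.~Nguyen and N.~Ho.
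The geometry of latent recovery in Gaussian admixture models.
arXiv:2612.03267, 2026.

\bibitem[Pham et~al.(2026a)]{pham2026}
T.~Pham, D.~Le, A.~Rinaldo, and N.~Ho.
The statistical geometry of latent recovery in hidden Markov models.
arXiv:2611.00680, 2026.

\bibitem[Pham et~al.(2026b)]{pham2026b}
T.~Pham, A.~Rinaldo, and N.~Ho.
Latent recovery in high-dimensional Gaussian mixtures: Sparsity and separation.
arXiv:2612.08610, 2026.

\bibitem[Rogers and Pitman(1981)]{rogers1981}
L.~C.~G. Rogers and J.~W. Pitman.
Markov functions.
\emph{Annals of Probability}, 9, 1981.

\bibitem[Villani(2003)]{villani2003}
C.~Villani.
\emph{Topics in Optimal Transportation}.
American Mathematical Society, 2003.

\bibitem[Wu and Yang(2020)]{wu2020}
Y.~Wu and P.~Yang.
Optimal estimation of Gaussian mixtures via denoised method of moments.
\emph{Annals of Statistics}, 48, 2020. arXiv:1807.07237.

\end{thebibliography}
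\end{document}
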